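# Lower boundedness on general open sets and two-term spectral asymptotics for Krein-like extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a positive, uniformly strongly elliptic operator of order $2m$. We characterize the open sets on which lower boundedness passes from the boundary operator $T$ to the realization $\widetilde A$ that it defines. They include all sets with bounded boundary and all uniformly Lipschitz sets, but not all smooth domains. On uniformly Lipschitz sets we prove the growth rate $|\mu|^{1/2m}$ conjectured by Grubb.

For the Krein-like extensions $A_a$ on a bounded smooth domain, we show that $N_+(t;A_a)=c_At^{n/2m}+O(t^{(n-1)/2m})$, and we determine the second term. Its deviation from the Dirichlet term is always valid in the mean, and it is valid pointwise under the billiard conditions used for the Dirichlet problem.

## 1. Introduction

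The theory of Krein [K47], Vishik [V52] and Birman [B56], completed by Grubb [G68], labels the closed realizations $\widetilde A$ of a positive elliptic operator on $\Omega\subset\mathbb R^n$ by operators $T$ between subspaces of $Z=\ker A_{\max}$. The reference operator is the Dirichlet realization $A_\gamma$. Grubb [G12] studied two connected questions in this framework, and we sharpen her answers to both.

*Lower boundedness.* Must $\widetilde A$ be lower bounded when $T$ is? This is so for bounded domains [G74], [GM76], and for smooth exterior domains [G12]. Abstract refinements are found in Derkach and Malamud [DM91] and Malamud [M23]. Second-order Robin-type conditions on noncompact, uniformly regular boundaries are treated in [BLLR17].

The question is whether the lower bound $m(G^\mu)$ of a certain operator in $Z$ tends to $\infty$ as $\mu\to-\infty$. Theorem 3.1 gives a necessary and sufficient condition for this, which involves only $\Omega$ and the order. It holds whenever $\partial\Omega$ is bounded, however irregular. It fails, for all orders at once, on a smooth domain constructed in Theorem 3.3. On uniformly Lipschitz sets, bounded or not, Theorem 3.4 gives
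$$c|\mu|^{1/2m}\le m(G^\mu)\le C|\mu|^{1/2m},\qquad \mu\le-1.\tag{1.1}$$
For bounded smooth domains this rate was conjectured in [G74]; see [G12, Remark 4.7].

*Krein-like extensions.* The choice $T=aI$, $a\in\mathbb R$, defines the selfadjoint operator $A_a$ with
$$D(A_a)=\{v+aA_\gamma^{-1}z+z\mid v\in D(A_{\min}),\ z\in Z\}.$$
Here $A_0$ is the Krein–von Neumann extension. For bounded smooth $\Omega$, let $N_+(t;A_a)$ count the eigenvalues in $(r,t]$, with a fixed $r>\max\{a,0\}$. Improving on [G83], Weyl's formula with remainder $O(t^{(n-1+\varepsilon)/2m})$ was proved in [G12]; for $a=0$ see also Mikhailets [M94]. Theorem 4.3 removes the $\varepsilon$.

Theorem 5.4 goes on to the second term. It gives an explicit $\kappa_A>0$, independent of $a$, such that
$$N(t;A_\gamma)-N_+(t;A_a)\sim\kappa_At^{(n-1)/2m}.\tag{1.2}$$
After integration in $t$, this holds without further hypotheses. It holds pointwise under the conditions of the two-term theorem of Ivrii [I80] and Vassiliev [V84] for $A_\gamma$.

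When $A=-\Delta$, the positive eigenvalues of $A_0$ are those of the buckling problem. Their second term was found for balls in [AGMT10], and was conjectured in general by Buoso, Luzzini, Provenzano and Stubbe [BLPS21]. We obtain their formula for the first Riesz mean on every bounded smooth domain. We obtain their formula for the counting function when periodic billiard trajectories have measure zero. We do not remove this last hypothesis: for the Euclidean Laplacian that is open even in the Dirichlet case [K26], and for variable coefficients it is impossible (Remark 5.6).

Section 2 contains two abstract lemmas, Section 3 treats lower boundedness, and Sections 4–5 treat the spectral asymptotics.

## 2. The abstract setting

Let $A_{\min}$ be closed, densely defined and symmetric in a Hilbert space $H$, with positive lower bound. Let $A_{\max}=A_{\min}^*$, and let $A_\gamma$ be the Friedrichs extension, with form $\mathfrak a$. We put $\mathfrak a[u]=\mathfrak a(u,u)$ and write $A$ for the action of all these operators. Then $H=R\oplus Z$, where $R=\operatorname{ran}A_{\min}$ and $Z=\ker A_{\max}$.

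The closed operators between $A_{\min}$ and $A_{\max}$ correspond to the closed, densely defined $T\colon V\to W$, with $V,W$ closed subspaces of $Z$, through
$$D(\widetilde A)=\{v+A_\gamma^{-1}(Tz+f)+z\mid v\in D(A_{\min}),\ z\in D(T),\ f\in Z\ominus W\}.$$
Write $m(P)=\inf_{\|u\|=1}\operatorname{Re}(Pu,u)$. For $\mu\notin\operatorname{spec}A_\gamma$ set
$$E^\mu=A_\gamma(A_\gamma-\mu)^{-1},\qquad G^\mu=-\mu\operatorname{pr}_ZE^\mu|_Z .$$
We use the following facts from [G12, Section 2].

- (a) If $\widetilde A$ is lower bounded, then $V\subset W$ and $m(T)\ge m(\widetilde A)$.
- (b) If $V\subset W$ and $\mu<m(A_\gamma)$, then $m(\widetilde A)\ge\mu$ if and only if $\operatorname{Re}(Tz,z)+(G^\mu z,z)\ge0$ on $D(T)$.
- (c) For $a\ne0$, $A_a^{-1}=A_\gamma^{-1}+a^{-1}\operatorname{pr}_Z$.

Also, directly from its definition, $A_0$ vanishes on $Z$, and its part in $R$ has the inverse $\operatorname{pr}_RA_\gamma^{-1}|_R$.

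We say that **(LB)** holds if $V\subset W$ and $m(T)>-\infty$ always imply $m(\widetilde A)>-\infty$. By (b), this is equivalent to lower boundedness of all the $A_a$. It is also equivalent to $J(\lambda)\to0$ as $\lambda\to\infty$, where $J(\lambda)=1/m(G^{-\lambda})$.

**Lemma 2.1.** *For $\lambda>0$,*
$$J(\lambda)=\sup_{w\in D(A_\gamma),\,\|Aw\|\le1}\ \inf_{v\in D(A_{\min})}\big\{\mathfrak a[w-v]+\lambda^{-1}\|A(w-v)\|^2\big\}.$$

*Proof.* With $B=A_\gamma^{-1}+\lambda^{-1}$ we have $G^{-\lambda}=\operatorname{pr}_ZB^{-1}|_Z$. Its inverse is therefore the Schur complement of $B$ on $Z$, whose quadratic form is $\inf_{f\in R}(B(z+f),z+f)$. Take $z=\operatorname{pr}_ZAw$ and write $z+f=A(w-v)$. ∎

Let $n_-$ denote the number of negative eigenvalues. The next identity is of the kind introduced by Friedlander [F91]; see [L21] for a version for the buckling problem.

**Lemma 2.2.** *Let $A_\gamma^{-1}$ be compact, and put $d_a(t)=n_-(-G^t-a)$. Then*
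$$N(t;A_\gamma)-N_+(t;A_a)-d_a(t)$$
*has the same value for all $t>r$ outside the spectra of $A_\gamma$ and $A_a$.*

*Proof.* Let $B_t=t^{-1}-A_\gamma^{-1}$. Then $n_-(B_t)=N(t;A_\gamma)$, and $-G^t=\operatorname{pr}_ZB_t^{-1}|_Z$ is a compact perturbation of $tI$. On $H\oplus Z$ consider
$$M_t=\begin{pmatrix}B_t&\mathrm i_Z\\ \operatorname{pr}_Z&a\end{pmatrix},$$
where $\mathrm i_Z$ is the inclusion. Elimination of $B_t$ gives the Schur complement $a+G^t$. If $a\neq0$, elimination of $a$ gives $C_t=t^{-1}-A_a^{-1}$. If $a=0$, elimination of both copies of $Z$ gives $C_t=\operatorname{pr}_RB_t|_R$. All these operators are thus invertible for the $t$ considered.

In finite dimensions, the two resulting expressions for $n_-(M_t)$ show that $n_-(B_t)-n_-(C_t)-d_a(t)$ is independent of $t$.

In general, fix two values of $t$ and replace $A_\gamma^{-1}$ in these formulas by $\Pi A_\gamma^{-1}\Pi$, where $\Pi$ is an orthogonal projection of finite rank commuting with $\operatorname{pr}_Z$. The space $\ker\Pi$ contributes neither to $d_a$ nor to the eigenvalue counts between the two values. As $\Pi\to I$ strongly, the replacement converges in norm. By invertibility, the counts are eventually equal to the original ones. ∎

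## 3. Lower boundedness on general open sets

Let
$$A=\sum_{|\alpha|,|\beta|\le m}D^\alpha a_{\alpha\beta}D^\beta,\qquad a_{\alpha\beta}=\overline{a_{\beta\alpha}}\in C_b^\infty(\mathbb R^n),$$
have principal symbol $a^0(x,\xi)\ge c|\xi|^{2m}$. The operators of [G12] on interior and exterior domains can be extended to this form. Let $\Omega$ be any open set such that $A$ has a positive lower bound on $C_0^\infty(\Omega)$, and take $H=L_2(\Omega)$.

We denote by $H_0^k(\Omega)$ the closure of $C_0^\infty(\Omega)$ in $H^k(\mathbb R^n)$, with norm $\|\cdot\|_k$. By Gårding's inequality and the elliptic estimate on $\mathbb R^n$,
$$\mathfrak a[u]\asymp\|u\|_m^2\ \text{ on }D(\mathfrak a)=H_0^m(\Omega),\qquad \|Av\|\asymp\|v\|_{2m}\ \text{ on }D(A_{\min})=H_0^{2m}(\Omega).$$

**Theorem 3.1.** *(LB) holds if and only if there are constants $C_0$ and $C_\varepsilon$, $0<\varepsilon<1$, with the following property: for each $\varepsilon$ and each $u\in H_0^m(\Omega)$ there is a $v\in H_0^{2m}(\Omega)$ with*
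$$\|u-v\|\le\varepsilon\|u\|_m,\qquad\|v\|_m\le C_0\|u\|_m,\qquad\|v\|_{2m}\le C_\varepsilon\|u\|_m.\tag{3.1}$$
*In particular, the validity of (LB) depends only on $\Omega$ and $m$.*

*Proof.* Assume (LB), and let $\mathfrak a[u]=1$. The function $w=1_{[0,\varepsilon^{-2}]}(A_\gamma)u$ satisfies $\|u-w\|\le\varepsilon$, $\mathfrak a[w]\le1$ and $\|Aw\|\le\varepsilon^{-1}$. Choose $\lambda$ with $J(\lambda)<\varepsilon^4$. Lemma 2.1 provides $v\in H^{2m}_0(\Omega)$ with $\mathfrak a[w-v]\le\varepsilon^2$ and $\|A(w-v)\|\le\varepsilon\lambda^{1/2}$. This gives (3.1), up to a fixed factor in $\varepsilon$.

For the converse we average as in the Banach–Saks theorem. Fix $N$, and let $w\in D(A_\gamma)$ with $\|Aw\|\le1$. Apply (3.1) to $w$ with $\varepsilon=\varepsilon_1,\dots,\varepsilon_N$, and put $e_j=w-v_j$. Then $\mathfrak a[e_j]\le C$, and
$$|\mathfrak a(e_i,e_j)|=|(Ae_i,e_j)|\le C(1+C_{\varepsilon_i})\varepsilon_j.$$
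Choose the $\varepsilon_j$ successively, independently of $w$, so that this is at most $1/N$ for $i<j$. The mean $e$ of the $e_j$ satisfies $\mathfrak a[e]\le(C+1)/N$, and $\|Ae\|$ is bounded independently of $w$. Hence $\limsup_{\lambda\to\infty} J(\lambda)\le(C+1)/N$ for every $N$. ∎

Put $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. Fix $\varrho\in C_0^\infty(B(0,1))$ with integral 1 and vanishing moments of orders $1,\dots,m-1$, and set $\varrho_h=h^{-n}\varrho(\cdot/h)$.

**Corollary 3.2.** *(LB) holds if $\partial\Omega$ is bounded. It also holds if*
$$\|u\|_{L_2(\{d\le2h\})}\le Ch^m\|u\|_m\quad\text{for }u\in H_0^m(\Omega),\ 0<h\le1.\tag{3.2}$$

*Proof.* In the first case take $\theta\in C_0^\infty(\mathbb R^n)$ equal to 1 near $\partial\Omega$. The part $(1-\theta)u$ is approximated by mollification. The set $\{\theta u\mid u\in H_0^m(\Omega),\ \|u\|_m\le1\}$ is precompact in $L_2$. It therefore has a finite $\varepsilon$-net in $C_0^\infty(\Omega)$ whose $H^m$-norms are bounded independently of $\varepsilon$. This gives (3.1).

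In the second case put
$$v=\varrho_h*(1_{\{d>2h\}}u)=\varrho_h*u-\varrho_h*(1_{\{d\le2h\}}u).$$
The first expression shows that $v\in H_0^{2m}(\Omega)$. The second, together with (3.2), gives
$$h^{-m}\|u-v\|+\|v\|_m+h^m\|v\|_{2m}\le C\|u\|_m,\tag{3.3}$$
which implies (3.1). ∎

Condition (3.2) follows from the Hardy inequality $\|d^{-m}u\|\le C\|u\|_m$. It also holds if $|B(x,s)\setminus\Omega|\ge cs^n$ for $x\in\partial\Omega$ and $s\le1$. For this, apply Poincaré's inequality $m$ times on balls of radius $4h$, centered on $\partial\Omega$, that cover the boundary layer with bounded overlap.

Some hypothesis is needed, as we now show by a perforation of critical size in the manner of [CM82].

**Theorem 3.3.** *For each $n\ge2$ there is a connected smooth domain in $\mathbb R^n$ on which (LB) fails for every $A$ as above, of every order. On this domain, $A_a$ is unbounded below for all sufficiently negative $a$.*

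*Proof.* Let $\ell_k=2^{-k}$. Define $r_k$ by $r_k^{n-2}=\ell_k^{n-1}$ if $n\ge3$, and by $r_k=e^{-1/\ell_k}$ if $n=2$. Let $F_k$ be the union of the closed balls of radius $r_k$ centered at the points $y$ of $(\ell_k\mathbb Z^{n-1}\cap[-1,1]^{n-1})\times\{0\}$. Let $\Omega$ be the complement of the union of the sets $F_k+(10k,0,\dots,0)$, $k\ge k_0$, with $k_0$ large. When considering the $k$-th group of holes, we translate it back to $F_k$.

Take $u=x_n^{m-1}\phi$, with $\phi\in C_0^\infty((-1,1)^n)$ and $\phi(0)\ne0$. Let $\theta$ be smooth, equal to 0 near $(-\infty,1]$ and to 1 on $[2,\infty)$. Define $u_k$ by multiplying $u$, for each center $y$, by
$$\theta(|x-y|/r_k)\ \text{ if }n\ge3,\qquad\theta(3-2\log|x-y|/\log r_k)\ \text{ if }n=2.$$
In a derivative of $u_k$ of order at most $m$, the terms where a cutoff is differentiated are $O(|x-y|^{-1})$, with an extra factor $|\log r_k|^{-1}$ when $n=2$. Their squared $L_2$-norm is thus $O(\ell_k^{n-1})$ per hole. Hence $u_k$ is bounded in $H^m$, and $u_k\to u$ in $L_2$.

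Suppose that (3.1) holds. For fixed $\varepsilon$ we get functions $v_k$ that vanish on $F_k$ and are bounded in $H^{2m}$. A weak limit $v$ satisfies $\|u-v\|\le C\varepsilon$ and $\|v\|_m\le C$, with $C$ independent of $\varepsilon$.

We claim that $\partial_n^{m-1}v$ has zero trace on $(-1,1)^{n-1}\times\{0\}$. The functions $g_k=\partial_n^{m-1}v_k$ vanish on $F_k$ and are bounded in $H^2$. For $n=2$ the claim follows by equicontinuity. For $n\ge3$ they are bounded in $W^{1,p}$ for some $p\in(2,n)$. Let $Q$ be the cube of side $\ell_k$ centered at a hole, and let $g_Q$ be the mean of $g_k$ over $Q$. The Sobolev–Poincaré inequality gives $r_k^{n-p}|g_Q|^p\le C\int_Q|\nabla g_k|^p$. The trace inequality for $g_k-g_Q$ then gives
$$\int_{Q\cap\{x_n=0\}}|g_k|^p\le C(\ell_k^{p-1}+r_k^{p-2})\int_Q|\nabla g_k|^p.$$
Summing over $Q$ and letting $k\to\infty$ proves the claim.

As $\varepsilon\to0$, $v\to u$ weakly in $H^m$. So the trace of $\partial_n^{m-1}u$ vanishes too, contradicting $\phi(0)\neq0$. The last assertion follows from (b). ∎

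We call $\Omega$ *uniformly Lipschitz* if it has the uniform cone property: there is an $s_0\in(0,1)$ such that each $x_0\in\partial\Omega$ admits a unit vector $e$ with
$$B(x+se,s_0s)\subset\Omega\quad\text{for }x\in\Omega\cap B(x_0,s_0),\ 0<s<s_0.$$
The balls $B(x_0-se,s_0s)$ then lie outside $\Omega$ for $s<s_0/2$, so (3.2) holds.

**Theorem 3.4.** *Let $\Omega\ne\emptyset,\mathbb R^n$ be uniformly Lipschitz. Then (1.1) holds. Consequently,*
$$m(\widetilde A)\ge-C(1+|m(T)|)^{2m}\quad\text{when }V\subset W,$$
*and the exponent is optimal, since $-m(A_a)\asymp|a|^{2m}$ as $a\to-\infty$.*

*Proof.* The consequences follow from (1.1) and (b). Put $h=\lambda^{-1/2m}$. As $J$ is monotone, it suffices to show that $J(\lambda)\asymp h$ for small $h$.

*The bound $J(\lambda)\le Ch$.* We use Savaré's method of variational difference quotients [S98]. Choose a maximal $s_0/8$-separated set $\{x_i\}\subset\partial\Omega$, with cone directions $e_i$. Let $\phi_i\ge0$ be translates of one smooth function, supported in $B(x_i,s_0/2)$ and equal to 1 on $B(x_i,s_0/4)$. For small $h$,
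$$\Phi(x)=x+2hs_0^{-1}\sum_i\phi_i(x)e_i$$
is a diffeomorphism of $\mathbb R^n$. Adding the terms one at a time and using the cone property, we see that $\Phi(\Omega)+y\subset\Omega$ for $|y|\le h$.

Let $w\in D(A_\gamma)$ with $\|Aw\|\le1$, and put $w_y(x)=w(\Phi^{-1}(x-y))$. Then $w_y\in H_0^m(\Omega)$ for $|y|\le h$. The map $\Phi+y$ differs from the identity by $O(h)$ in $C_b^\infty$. Hence $\|w_y-w\|=O(h)$, and a change of variables gives $\mathfrak a[w_y]-\mathfrak a[w]=O(h)$. It follows that
$$\mathfrak a[w_y-w]=\mathfrak a[w_y]-\mathfrak a[w]-2\operatorname{Re}(Aw,w_y-w)=O(h).$$

The function $v=\int\varrho_h(y)w_y\,dy=\varrho_h*w_0$ lies in $H_0^{2m}(\Omega)$, as one sees by approximating $w$ by test functions. It satisfies $\|v-w\|_m\le Ch^{1/2}$. For $|\alpha|=m$,
$$D^\alpha v=\int(D^\alpha\varrho_h)(y)(w_y-w)\,dy,$$
so $\|v\|_{2m}\le Ch^{1/2-m}$. Lemma 2.1 now gives $J(\lambda)\le Ch$.

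*The bound $J(\lambda)\ge ch$.* On $D(A_\gamma)$ consider the forms
$$b_j(w,w')=(Aw,D_jw')-(D_jw,Aw')-\langle[D_j,A]w,w'\rangle,$$
where the last term is the duality between $H^{-m}(\mathbb R^n)$ and $H^m(\mathbb R^n)$. They vanish if either argument is in $C_0^\infty(\Omega)$, and hence if either is in $D(A_{\min})$.

Let $\|Aw\|\le1$. Apply Lemma 2.1, and then apply (3.3) to the error. This shows that $w$ is congruent modulo $D(A_{\min})$ to a function $e$ with
$$h^{-m}\|e\|+\|e\|_m+h^m\|Ae\|\le CJ(\lambda)^{1/2}.$$
By interpolation, $\|e\|_1\le Ch^{m-1}J(\lambda)^{1/2}$. Treating $w'$ in the same way, we get
$$|b_j(w,w')|\le Ch^{-1}J(\lambda)\|Aw\|\|Aw'\|.$$
It remains to show that some $b_j$ is nonzero.

Let $\mathcal R\colon H^{-m}(\mathbb R^n)\to H_0^m(\Omega)$ be the variational Dirichlet solution operator. If all $b_j$ vanish, then taking $w=\mathcal Rf$ and $w'=\mathcal Rg$ with $f,g\in L_2(\mathbb R^n)$ gives
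$$D_j\mathcal Rf=\mathcal RD_jf-\mathcal R[D_j,A]\mathcal Rf.$$
By continuity this holds for $f\in H^{1-m}(\mathbb R^n)$. By induction, $\mathcal R$ maps $H^{k-m}(\mathbb R^n)$ into $H^{k+m}(\mathbb R^n)$ for all $k\ge0$. For $f\in C_0^\infty(\mathbb R^n)$, the function $A\mathcal Rf$ is then smooth on $\mathbb R^n$, equal to $f$ in $\Omega$, and zero outside $\overline\Omega$. This is impossible if $f\ne0$ at a boundary point. ∎

## 4. Reduction to the boundary and the sharp remainder

From now on $\Omega$ is bounded and smooth, with boundary $\Sigma$, and $n\ge2$. We use the following results on the Dirichlet problem [SV97, Theorems 1.2.1 and 1.6.1]. One always has
$$N(t;A_\gamma)=c_At^{n/2m}+O(t^{(n-1)/2m}),\qquad c_A=(2\pi)^{-n}\int_{x\in\Omega,\,a^0<1}dx\,d\xi.\tag{4.1}$$
Under the nonperiodicity and nonblocking conditions, recalled in Section 5, there is a constant $c_\gamma$ with
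$$N(t;A_\gamma)=c_At^{n/2m}+c_\gamma t^{(n-1)/2m}+o(t^{(n-1)/2m}).\tag{4.2}$$
We also use the standard semiclassical calculus and defect measures [Z12].

Near $\Sigma$ take coordinates $(x',x_n)$, with $x_n$ the distance to $\Sigma$. Let $\gamma_ju=D_n^ju|_\Sigma$ and $\gamma=\{\gamma_j\}_{j<m}$. Integration by parts gives
$$(Au,v)=\sum(a_{\alpha\beta}D^\beta u,D^\alpha v)+(\chi u,\gamma v)_\Sigma.\tag{4.3}$$
Here $\chi=\{\chi_j\}_{j<m}$, and $\chi_j$ is a differential trace operator of order $2m-1-j$ in which $\gamma_{2m-1-j}$ has a nowhere vanishing coefficient.

The following facts are recalled in [G12, Section 3 and Proposition 5.1]. The Poisson operator $K$ of the Dirichlet problem is an isomorphism from $\prod_{j<m}H^{-j-1/2}(\Sigma)$ onto $Z$. The function $u=E^\mu K\varphi$ solves $(A-\mu)u=0$, $\gamma u=\varphi$, and $P^\mu\varphi=\chi u$ defines the Dirichlet-to-Neumann operator. The matrices $P^0$ and $K^*K$ consist of classical pseudodifferential operators, of orders $2m-1-j-k$ and $-1-j-k$ respectively.

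By (4.3), $P^0$ is symmetric and $((P^\mu-P^0)\varphi,\psi)=\mu(E^\mu K\varphi,K\psi)$. Thus
$$Q_a^\mu:=P^\mu-P^0-aK^*K=K^*(-G^\mu-a)K.$$
So $d_a(t)$ is the negative index of the form $(Q_a^t\varphi,\varphi)$ on $C^\infty(\Sigma)^m$.

For small $h>0$ put
$$\|u\|_{k,h}=\|u\|+h^k\|u\|_k,\quad \mathcal D_h=\operatorname{diag}(h^j)_{j<m},\quad\gamma^h=\mathcal D_h\gamma,\quad\chi^h=h^{2m-1}\mathcal D_h^{-1}\chi.$$
Let $\Lambda=h(-\Delta_\Sigma)^{1/2}$ and $\Pi_L=1_{[0,L]}(\Lambda)$, acting in $L_2(\Sigma)^m$. Weyl's law on $\Sigma$ gives
$$(2\pi h)^{n-1}\operatorname{rank}\Pi_L\to m\operatorname{vol}\{|\xi'|<L\}.\tag{4.4}$$

**Lemma 4.1.** *Let $L$ be sufficiently large and $L'>L$. Let $u\in C^\infty(\overline\Omega)$ satisfy $(h^{2m}A-z)u=0$, with $|z|\le2$ and $\gamma u\in\operatorname{ran}\Pi_L$. Then for every $k$,*
$$\|u\|_{k,h}+h^{-k}\|(1-\Pi_{L'})\chi u\|_{H^k(\Sigma)}\le C_k(\|u\|+\|\gamma^hu\|).$$

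*Proof.* The first term is estimated by induction from the elliptic estimate
$$\|u\|_{k+2m}\le C\Big(\|Au\|_k+\sum_{j<m}\|\gamma_ju\|_{k+2m-j-1/2}\Big).\tag{4.5}$$

Let $B=\theta(x_n)\psi(\Lambda)$. Here $\theta$ is supported in a fixed collar and equals 1 near 0, while $\psi=0$ near $[0,L]$ and $\psi=1$ near $[L',\infty)$. Then $\gamma Bu=0$ and $h\|Bu\|_1\ge cL\|Bu\|$. For $L$ large, this implies $h^{2m}\mathfrak a[Bu]\ge3\|Bu\|^2$, and hence $\|Bu\|\le\|(h^{2m}A-z)Bu\|$.

Let $B'$ be of the same type, with cutoffs equal to 1 near the supports of those of $B$. By (4.5) and the tangential calculus,
$$\|Bu\|_{k+2m,h}\le C\|[h^{2m}A,B]u\|_{k,h}\le Ch\|B'u\|_{k+2m,h}+O(h^\infty)\|u\|_{k+2m,h}.$$
Normalize so that $\|u\|+\|\gamma^hu\|=1$. Iteration gives $Bu=O(h^\infty)$ in every Sobolev norm. Hence the same holds for $\psi(\Lambda)\gamma_ju$, for every $j$. Finally, $(1-\Pi_{L'})S(1-\psi(\Lambda))=O(h^\infty)$ for each differential operator $S$ on $\Sigma$, by disjointness of supports. This gives the estimate for $\chi u$. ∎

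Fix such an $L$, so large that also $a^0>1$ over $\Sigma$ when $|\xi'|\ge L/2$. On the finite-dimensional space $\operatorname{ran}\Pi_L$ define
$$F_{h,a}(z)=h^{2m-1}\Pi_L\mathcal D_h^{-1}Q_a^{zh^{-2m}}\mathcal D_h^{-1}\Pi_L.$$

**Proposition 4.2.** *Fix $L'>L$ and let $h$ be small. If $z\in[\frac12,2]$ and $t=zh^{-2m}$ has distance at least $h^{n+1}$ from $\operatorname{spec}A_\gamma$, then*
$$n_-(F_{h,a}(z))\le d_a(t)\le n_-(F_{h,a+1}(z))+\operatorname{rank}(\Pi_{L'}-\Pi_L).$$
*The excluded values of $t$ have measure $O(h)$.*

*Proof.* The last statement follows from (4.1), and the first inequality follows by restricting the form.

Let $\psi\in\operatorname{ran}\Pi_L$, and let $\varphi\in\ker\Pi_{L'}$ be smooth. With $u_j$ the normalized Dirichlet eigenfunctions and $\lambda_j$ their eigenvalues,
$$(Q_a^t\varphi,\varphi)=(t-a)\|K\varphi\|^2+t^2\sum_j\frac{|(u_j,K\varphi)|^2}{\lambda_j-t}.$$
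For the $O(h^{-n})$ terms with $\lambda_j<t$, Lemma 4.1 gives
$$\lambda_j(u_j,K\varphi)=(\chi u_j,\varphi)=O(h^\infty)\|K\varphi\|.$$
Hence $(Q_a^t\varphi,\varphi)\ge\|K\varphi\|^2$ for small $h$.

Both $\|E^tK\psi\|$ and $\|\psi\|$ are bounded by a fixed power of $h^{-1}$ times $\|K\psi\|$. Lemma 4.1 therefore gives
$$(P^t\psi,\varphi)=O(h^\infty)\|K\psi\|\|K\varphi\|.$$
The same holds for $P^\mu$, uniformly for complex $|\mu|\le m(A_\gamma)/2$. By Cauchy's formula it then holds for $K^*K=\partial_\mu P^\mu|_{\mu=0}$.

Thus $|(Q_a^t\psi,\varphi)|\le\|K\psi\|\|K\varphi\|$ for small $h$, and
$$(Q_a^t(\psi+\varphi),\psi+\varphi)\ge(Q_a^t\psi,\psi)-\|K\psi\|^2=(Q_{a+1}^t\psi,\psi).$$
The sums $\psi+\varphi$ form a subspace of codimension $\operatorname{rank}(\Pi_{L'}-\Pi_L)$, so the second inequality follows. ∎

**Theorem 4.3.** *For every $a\in\mathbb R$,*
$$N_+(t;A_a)=c_At^{n/2m}+O(t^{(n-1)/2m})\quad\text{as }t\to\infty.$$

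*Proof.* Take $h=t^{-1/2m}$. Each of the intervals $[t-1,t]$ and $[t,t+1]$ contains a point where both Lemma 2.2 and Proposition 4.2 apply. At these points $d_a\le\operatorname{rank}\Pi_{L'}=O(h^{1-n})$. Now use (4.1) and the monotonicity of $N_+$. ∎

## 5. The second term

By Proposition 4.2, we have to count the negative eigenvalues of $F_{h,a}(z)$. For the Dirichlet-to-Neumann operator of the Laplacian itself, Hassell and Ivrii [HI17] solved such a problem by reduction to Robin problems. Our boundary condition is nonlocal, and we proceed differently. As in Krein's construction of the spectral shift function, we study the argument of $\det F_{h,a}(z)$ for nonreal $z$.

*The model problem.* For $\rho=(x',\xi')\in T^*\Sigma\setminus0$, write $a^0(\rho,\tau)=a^0(x',0,\xi',\tau)$. A function $u(x_n)$ has Cauchy data $U=(D_n^ku(0))_{k<2m}$. The principal parts of $\gamma,\chi$ define a bijection $U\mapsto(\gamma^0U,\chi^0U)$. For exponentially decreasing $u$, the model version of (4.3) gives
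$$\operatorname{Im}(\chi^0U,\gamma^0U)=\operatorname{Im}\int_0^\infty a^0(\rho,D_n)u\,\bar u\,dx_n.\tag{5.1}$$
For $\operatorname{Im}z>0$ or $z=0$, the decreasing solutions of $(a^0(\rho,D_n)-z)u=0$ are described by $\chi^0U=p^z(\rho)\gamma^0U$, with an $m\times m$ matrix $p^z$. The matrix $p^0$ is Hermitian and is the principal symbol of $P^0$. By (5.1), $\operatorname{Im}p^z>0$ when $\operatorname{Im}z>0$.

Fatou's theorem, applied to $p^z-p^0$ and its inverse, gives finite invertible boundary values at almost every real $z$. By homogeneity in $(\xi',z)$ and Fubini's theorem,
$$q(\rho)=p^{1+i0}(\rho)-p^0(\rho)$$
therefore exists and is invertible for almost every $\rho$.

For an invertible matrix $F$ with $\operatorname{Im}F\ge0$, let $\pi\vartheta(F)$ be the sum of the arguments of its eigenvalues, taken in $[0,\pi]$. Define
$$\kappa_A=(2\pi)^{1-n}\int_{T^*\Sigma}\vartheta(q(\rho))\,d\rho.\tag{5.2}$$

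Call $\rho$ *regular* if $\xi'\ne0$ and all real roots $\tau_j$ of $a^0(\rho,\tau)=1$ are simple. The remaining points form a compact set $\mathcal I$, which is null by Sard's theorem. At a regular point put $c_j=\partial_\tau a^0(\rho,\tau_j)$. The root $\tau_j$ is *outgoing* if $c_j>0$ and *incoming* if $c_j<0$. Any Cauchy data decompose as
$$U=\sum_j\alpha_jv(\tau_j)+U^++U^-,\qquad v(\tau)=(1,\tau,\dots,\tau^{2m-1}),\tag{5.3}$$
where $U^+$ and $U^-$ belong to exponentially decreasing and increasing solutions for $z=1$.

As $z$ moves from 1 into the upper half-plane, exactly the outgoing roots move upward. So, where $q(\rho)$ exists, the data with $U^-=0$ and no incoming part satisfy
$$\chi^0U=(q+p^0)\gamma^0U.\tag{5.4}$$
Next, apply (5.1) to $e^{-\varepsilon x_n}\sum\alpha_je^{i\tau_jx_n}+u^+$, where $u^+$ is the solution with data $U^+$. Letting $\varepsilon\to0$ gives
$$2\operatorname{Im}(\chi^0U,\gamma^0U)=\sum_jc_j|\alpha_j|^2\quad\text{when }U^-=0.\tag{5.5}$$

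If there are real roots, (5.4) and (5.5) give $\operatorname{Im}\operatorname{tr}q>0$, so $\vartheta(q)>0$. If there are none, then $p^z$ is defined and strictly increasing on $[0,1]$, so $q>0$ and $\vartheta(q)=0$. Thus $0<\kappa_A<\infty$.

*Billiards.* A *ray* is a maximal integral curve of the Hamilton field $H_{a^0}$ in $\{a^0=1\}$ over $\Omega$. A *billiard trajectory* is a chain of rays, each starting over the point of $T^*\Sigma$ where the preceding one ends. For $m>1$ trajectories may branch.

The *nonperiodicity condition* says that the closed trajectories fill a null set in $\{a^0=1\}$. The *nonblocking condition* says the same of the starting points of trajectories with infinitely many reflections in finite time. Nonblocking is automatic for $m=1$ [SV97, Section 1.3].

Let $\mathcal P(\rho)\subset T^*\Sigma$ be the set of starting points of finite trajectories ending at $\rho$. Call $\rho$ *good* if $|\xi'|<L$, $q(\rho)$ exists, and $\rho$ and all points of $\mathcal P(\rho)$ are regular.

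**Lemma 5.1.** *Almost every $\rho$ with $|\xi'|<L$ is good. Under nonperiodicity, $\rho\notin\mathcal P(\rho)$ for almost every $\rho$.*

*Proof.* Let $S_\Sigma$ be the part of $\{a^0=1\}$ over $\Sigma$. Its projection $\varpi$ to $T^*\Sigma$ has finite fibers. The Hamilton flow, viewed as a map on $\mathbb R\times S_\Sigma$, pulls the Liouville density back to $ds\,\varpi^*d\rho$. By the area formula, the rays issuing from a null subset of $T^*\Sigma$ fill a null set.

Over regular points, both $\varpi$ and the flow map are local diffeomorphisms. So the regular endpoints of rays contained in a given null set form a null set. Alternate these two observations, starting from $\mathcal I$, to get the first assertion. Apply the second observation to the closed trajectories to get the other. ∎

*An absorbing boundary problem.* Fix $\eta>0$ and $\zeta$ with $\operatorname{Im}\zeta<0$. Put $z=1+ih\eta$ and $F_h=F_{h,a}(z)$. If $(h^{2m}A-z)u=0$ and $\gamma^hu=\psi\in\operatorname{ran}\Pi_L$, then (4.3) gives
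$$\operatorname{Im}(F_h\psi,\psi)=\eta\|u\|^2.$$
Hence $X_h=(F_h-\zeta)^{-1}\Pi_L$ has norm at most $|\operatorname{Im}\zeta|^{-1}$.

For $f\in L_2(\Sigma)^m$, let $u$ be the solution with $\gamma^hu=X_hf$. Then
$$\|u\|^2\le\frac{\|f\|^2}{\eta|\operatorname{Im}\zeta|},\qquad\Pi_L\chi^hu=\Pi_L(S_h+\zeta)\gamma^hu+\Pi_Lf,\tag{5.6}$$
where $S_h=h^{2m-1}\mathcal D_h^{-1}(P^0+aK^*K)\mathcal D_h^{-1}$. The term containing $a$ is $O(h)$ in $L_2$. The operator $S_h\Pi_L$ is uniformly bounded, and away from $\xi'=0$ the operator $S_h$ is semiclassical with principal symbol $p^0$. In particular,
$$Y_hf=(\gamma^hu,\Pi_L\chi^hu)$$
defines a uniformly bounded operator. By Lemma 4.1, $\|u\|_{k,h}\le C_k\|f\|$ for all $k$.

Cover $\Sigma$, up to a null set, by finitely many disjoint open sets $\Sigma_i$, each relatively compact in a chart. In the $i$-th chart, with surface density $\mathcal J$, define for $\rho=(y,\xi')\in\mathbb R^{2n-2}$ the coherent state
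$$g_\rho(x')=1_{\Sigma_i}(x')\,\mathcal J(x')^{-1/2}(\pi h)^{-(n-1)/4}e^{ix'\cdot\xi'/h-|x'-y|^2/2h}.$$
With the measure $(2\pi h)^{1-n}d\rho$, summed over the charts, these states resolve the identity. For $\rho\in T^*\Sigma_i$ and a unit vector $e\in\mathbb C^m$, put $g=g_\rho e$ and
$$\Delta_h(\rho)=\big|(X_hg,g)-((q(\rho)-\zeta)^{-1}e,e)\big|.$$

**Lemma 5.2.** *For good $\rho$ there is a constant $C_\rho$, measurable in $\rho$ and independent of $\eta$, with the following properties.*

1. $\limsup_{h\to0}\Delta_h(\rho)\le C_\rho\eta^{-1/2}$.
2. *If $\rho\notin\mathcal P(\rho)$, $\|f_h\|\le1$, and all defect measures of $Y_hf_h$ vanish near $\mathcal I$, then*
$$\limsup_{h\to0}\big(\Delta_h(\rho)-C_\rho\|f_h-g\|^{1/2}\big)\le0.$$

*Proof.* We relate interior and boundary defect measures, following the idea of Gérard and Leichtnam [GL93]. For assertion 1, take $f_h=g$. Let $u$ be the solution associated with $f_h$. From any sequence $h\to0$ extract one along which $\|f_h-g\|\to\delta$, $u$ has a defect measure $\nu_\Omega$ on $T^*\Omega$, and $(Y_hf_h,f_h,g)$ has a matrix-valued defect measure $\nu_\Sigma$ on $T^*\Sigma$.

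An atom $\nu_\Sigma(\{\sigma\})$ is a nonnegative matrix. We write it as the matrix of second moments of a random vector $(\gamma^0U_\sigma,\chi^0U_\sigma,f^\sigma,g^\sigma)$, with expectation denoted $\mathbb E$. Then $g^\sigma=0$ for $\sigma\ne\rho$, $\mathbb E\,g^\rho(g^\rho)^*=ee^*$, and
$$\sum_\sigma\mathbb E|f^\sigma-g^\sigma|^2\le\delta^2,\qquad\sum_\sigma\mathbb E|\gamma^0U_\sigma|^2\le|\operatorname{Im}\zeta|^{-2}.\tag{5.7}$$
For $\sigma$ with $0<|\xi'|<L$, (5.6) implies
$$\chi^0U_\sigma=(p^0(\sigma)+\zeta)\gamma^0U_\sigma+f^\sigma.\tag{5.8}$$

The measure $\nu_\Omega$ is carried by $\{a^0=1\}$. The usual commutator identity gives $\int H_{a^0}b\,d\nu_\Omega=2\eta\int b\,d\nu_\Omega$ for $b\in C_0^\infty(T^*\Omega)$. On a ray with an end at the boundary, $\nu_\Omega$ therefore has the form $ce^{-2\eta s}ds$. We call this density the *flux*. It is nonincreasing along the ray, and it vanishes if the ray is infinite in the backward direction, since $\nu_\Omega$ is finite.

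*Step 1.* Let $\sigma$ be regular with $|\xi'|<L$, and decompose $U_\sigma$ as in (5.3). We show that $U_\sigma^-=0$, and that the flux of the ray at $(\sigma,\tau_j)$ equals $|c_j|\,\mathbb E|\alpha_j|^2$ there.

In the collar, $\mathbf U(x_n)=((hD_n)^ku)_{k<2m}$ is bounded in $L_2$. It satisfies a system $hD_n\mathbf U=\mathcal C_h\mathbf U$, whose principal symbol $\mathcal C(x,\xi')$ is the companion matrix of $a^0-1$. The data $(\gamma^hu,\chi^hu)$ are obtained from $\mathbf U(0)$ by an invertible triangular matrix of semiclassical differential operators. So $\mathbf U(0)$ is microlocally bounded near $\sigma$, and its atom there is described by $U_\sigma$.

For an isolated group of eigenvalues of $\mathcal C$, choose near $(x_n,x',\xi')=(0,\sigma)$ a smooth matrix $l$ whose rows form a basis of the left spectral subspace. Then $l\mathcal C=\mathcal C_1l$. With a cutoff $b$ equal to 1 near this point, $\mathbf W=\operatorname{Op}(bl)\mathbf U$ satisfies
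$$(hD_n-\operatorname{Op}(\mathcal C_1))\mathbf W=h\mathbf W',\qquad\int\|\mathbf W'(x_n)\|^2dx_n\le C.\tag{5.9}$$

For the eigenvalues in the lower half-plane, choose the basis, and extend $\mathcal C_1$, so that $\operatorname{Im}\mathcal C_1\le-c<0$. By Gårding's inequality,
$$h\partial_n\|\mathbf W\|^2\ge c\|\mathbf W\|^2-Ch^2\|\mathbf W'\|^2.$$
Since $\mathbf W$ has compact support in $x_n$, integration gives $\|\mathbf W(0)\|^2=O(h)$. Thus $U_\sigma^-=0$.

For a real root, $\mathcal C_1=\tau_j(x,\xi')$ is real, and we quantize it symmetrically. Normalize $l$ by $lv(\tau_j)=1$; then $lv(\tau_k)=0$ for $k\ne j$. Let $0\le\theta(x_n,x',\xi')\le1$ be a cutoff with $\theta(0,\sigma)=1$, invariant under the Hamilton flow of $\xi_n-\tau_j$. Then $\operatorname{Op}(\theta)$ commutes with the operator in (5.9) up to $O(h^2)$, so
$$\big|\,\|\operatorname{Op}(\theta)\mathbf W(x_n)\|-\|\operatorname{Op}(\theta)\mathbf W(0)\|\,\big|\le Cx_n^{1/2}+o(1),$$
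with $C$ independent of $\theta$.

Take the quadratic mean in $x_n$ against a smooth probability density supported in $(0,\varepsilon)$. Let $h\to0$, then shrink the support of $\theta(0,\cdot)$ to $\sigma$, and finally let $\varepsilon\to0$. We find that $\mathbb E|\alpha_j|^2$ is the density of $\nu_\Omega$ on the ray with respect to $dx_n$, at $x_n=0$. Since $dx_n/ds=c_j$ there, the claim follows.

*Step 2.* Let $\mathrm{In}(\sigma)$ and $\mathrm{Out}(\sigma)$ be the total fluxes at $\sigma$ of the incoming and the outgoing rays. At $\rho$, apply (5.4) to $U_\rho$ minus its incoming part, and use (5.8). This gives
$$\mathbb E|(q(\rho)-\zeta)\gamma^0U_\rho-f^\rho|^2\le C_\rho\,\mathrm{In}(\rho).$$
As $g$ concentrates at $\rho$, we have $(X_hf_h,g)\to\mathbb E(\gamma^0U_\rho,g^\rho)$. With (5.7) it follows that
$$\limsup\Delta_h(\rho)\le C_\rho\big(\mathrm{In}(\rho)^{1/2}+\delta\big).\tag{5.10}$$
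Each incoming ray at $\rho$ has positive length, and its flux is smallest at $\rho$. Hence $\mathrm{In}(\rho)\le C_\rho\nu_\Omega(T^*\Omega)\le C_\rho/\eta$, by (5.6). This proves assertion 1.

*Step 3.* Assume the hypotheses of assertion 2. The points of $\mathcal P(\rho)$ with $U_\sigma\ne0$ lie in a compact set of regular points, on which (5.3) is uniformly bounded. Since $\nu_\Sigma$ is finite, both In and Out are summable over $\mathcal P(\rho)$.

Every ray that arrives at $\mathcal P(\rho)\cup\{\rho\}$ with nonzero flux starts in $\mathcal P(\rho)$ with at least that flux. As $\rho\notin\mathcal P(\rho)$, we obtain from (5.5), (5.8) and (5.7) that
$$\mathrm{In}(\rho)\le\sum_{\sigma\in\mathcal P(\rho)}\big(\mathrm{Out}(\sigma)-\mathrm{In}(\sigma)\big)\le2\sum_{\sigma\in\mathcal P(\rho)}\mathbb E\,|f^\sigma||\gamma^0U_\sigma|\le\frac{2\delta}{|\operatorname{Im}\zeta|}.$$
Insert this in (5.10), and note that $\delta\le2$. ∎

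**Proposition 5.3.** *Let*
$$\epsilon_a(\eta)=\limsup_{h\to0}\big|h^{n-1}\vartheta(F_{h,a}(1+ih\eta))-\kappa_A\big|.$$
*Then $\epsilon_a(\eta)\to0$ as $\eta\to\infty$. Under nonperiodicity, $\epsilon_a(\eta)=0$ for every $\eta>0$.*

*Proof.* We first show that
$$\int_{|\xi'|<L}\Delta_h(\rho)\,d\rho\to0.\tag{5.11}$$
In the general case this is meant as $\limsup_{h\to0}$ followed by $\eta\to\infty$. It follows from Lemma 5.2(1), because $\Delta_h\le2/|\operatorname{Im}\zeta|$.

Under nonperiodicity, fix $\eta$ and $\varepsilon>0$. Choose a real $b\in C_0^\infty(T^*\Sigma)$, equal to 1 near $\mathcal I$, with $\int b^2<\varepsilon$. For a selfadjoint quantization $B$ of $b$, the projection $\Theta=1_{[1/2,\infty)}(B)$ satisfies, for small $h$,
$$\operatorname{rank}\Theta\le4\|B\|_{HS}^2\le C\varepsilon h^{1-n}.$$
Let $f_h$ be the orthogonal projection of $g=g_\rho e$ onto $\ker(\Theta Y_h)$, with $\Theta$ acting componentwise. Then $\phi(B)Y_hf_h=0$ for all $\phi\in C_0^\infty((\frac12,\infty))$. So the defect measures of $Y_hf_h$ vanish near $\mathcal I$.

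The subspace $\ker(\Theta Y_h)$ has codimension at most $C\varepsilon h^{1-n}$. The resolution of the identity therefore gives $\int\|f_h-g\|^2d\rho\le C\varepsilon$. By Lemmas 5.1 and 5.2(2) and dominated convergence, we have for every $M$
$$\limsup_{h\to0}\int_{|\xi'|<L}\Delta_h\,d\rho\le C\operatorname{vol}\{C_\rho>M\}+CM\varepsilon^{1/4}.$$
Letting $\varepsilon\to0$ and then $M\to\infty$ proves (5.11).

Now compute $\operatorname{tr}X_h$ with the coherent states. We have $|(X_hg,g)|\le C\|\Pi_Lg\|^2$, and $\|\Pi_Lg\|\to1$ for $\rho\in T^*\Sigma_i$ with $|\xi'|<L$. By (4.4), the other states contribute $o(h^{1-n})$. Hence, in the same sense as (5.11),
$$(2\pi h)^{n-1}\operatorname{tr}(F_h-\zeta)^{-1}\to\int_{|\xi'|<L}\operatorname{tr}(q(\rho)-\zeta)^{-1}d\rho.\tag{5.12}$$

For a matrix $F$ with $\operatorname{Im}F\ge0$, let $\omega_F$ be the sum of the harmonic measures on $\mathbb R$ seen from its eigenvalues, with point masses for the real ones. Then
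$$\operatorname{tr}(F-\zeta)^{-1}=\int\frac{d\omega_F(s)}{s-\zeta},\qquad\vartheta(F)=\omega_F((-\infty,0)).$$
By (5.12), the Stieltjes transforms of $(2\pi h)^{n-1}\omega_{F_h}$ converge to that of $\omega=\int_{|\xi'|<L}\omega_{q(\rho)}d\rho$. By (4.4) the total masses converge too, so the measures converge weakly. For the iterated limit, this is applied along diagonal sequences $(\eta_k,h_k)$, with $\zeta$ in a countable dense set.

Since $q$ is invertible almost everywhere, $\omega(\{0\})=0$. The masses of $(-\infty,0)$ therefore converge to $(2\pi)^{n-1}\kappa_A$. ∎

**Theorem 5.4.** *Let $a\in\mathbb R$, and let $\kappa_A>0$ be given by (5.2).*

1. *Without any billiard condition,*
$$\int_r^t\big(N(s;A_\gamma)-N_+(s;A_a)\big)\,ds\sim\frac{2m\,\kappa_A}{2m+n-1}\,t^{1+(n-1)/2m}.$$
2. *Under nonperiodicity, (4.2) holds with a constant $c_\gamma$ if and only if*
$$N_+(t;A_a)=c_At^{n/2m}+(c_\gamma-\kappa_A)t^{(n-1)/2m}+o(t^{(n-1)/2m}).\tag{5.13}$$

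*In particular, (5.13) holds under nonperiodicity when $m=1$, and under nonperiodicity and nonblocking for every $m$.*

*Proof.* The matrix $F_{h,a}(z)$ is meromorphic and has positive imaginary part for $\operatorname{Im}z>0$. So $\vartheta(F_{h,a}(z))=\pi^{-1}\operatorname{Im}\operatorname{tr}\log F_{h,a}(z)$ is bounded and harmonic there. Its boundary values are $n_-(F_{h,a}(z))$ outside a discrete set. With $k_\eta(s)=\eta/(\pi(s^2+\eta^2))$, Poisson's formula gives
$$\vartheta(F_{h,a}(1+ih\eta))=\int k_\eta(s)\,n_-(F_{h,a}(1+hs))\,ds.$$

For large $y$ put
$$\Psi(y)=y^{1-n}\big(N(y^{2m};A_\gamma)-N_+(y^{2m};A_a)\big),$$
and put $\Psi=0$ elsewhere. This function is bounded, by Theorem 4.3. The quantities $h^{n-1}n_-(F_{h,a})$ are bounded too.

For $|s|\le M$ and $t=h^{-2m}(1+hs)$ we have $t^{1/2m}=h^{-1}+s/2m+O(h)$, also after differentiation in $s$. Lemma 2.2 and Proposition 4.2 apply outside a set of $s$ of measure $o(1)$. Multiply the inequalities of Proposition 4.2 by $h^{n-1}k_\eta(s)$, integrate over $|s|\le M$, and change variables. Let $h\to0$, then $M\to\infty$ and $L'\downarrow L$. The result is
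$$\limsup_{y\to\infty}|(k_{\eta/2m}*\Psi)(y)-\kappa_A|\le\max\{\epsilon_a(\eta),\epsilon_{a+1}(\eta)\}.\tag{5.14}$$

Since $\Psi$ is bounded, the mean of $\Psi-k_{\eta/2m}*\Psi$ over $[0,y]$ tends to 0 as $y\to\infty$. Letting $\eta\to\infty$ in (5.14), we get $y^{-1}\int_0^y\Psi\to\kappa_A$. An integration by parts gives assertion 1.

Under nonperiodicity the right side of (5.14) is zero. The Fourier transform of $k_\eta$ has no zeros, so Wiener's Tauberian theorem gives $\delta^{-1}\int_y^{y+\delta}\Psi\to\kappa_A$ for every $\delta>0$.

Assume (4.2). By monotonicity, $N_+(y^{2m};A_a)$ lies between its means over $[y-\delta,y]$ and $[y,y+\delta]$. Both means equal
$$c_Ay^n+(c_\gamma-\kappa_A+O(\delta)+o(1))\,y^{n-1}.$$
As $\delta$ is arbitrary, (5.13) follows. For the converse, exchange the roles of the two counting functions. ∎

When $m=1$, $a^0$ defines a Riemannian metric, and we measure $|\xi'|$ and $|\Sigma|$ in it. For $|\xi'|<1$, solving the model equation shows that $q$ is a positive multiple of $|\xi'|+i(1-|\xi'|^2)^{1/2}$. With $B_k$ the volume of the unit ball in $\mathbb R^k$, this gives
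$$\kappa_A=\frac{|\Sigma|}{\pi(2\pi)^{n-1}}\int_{|\xi'|<1}\arccos|\xi'|\,d\xi'=\frac{B_{n-1}|\Sigma|}{(2\pi)^{n-1}}\cdot\frac{\Gamma(\frac n2)}{2\sqrt\pi\,\Gamma(\frac{n+1}2)}.$$
For $-\Delta$ one has $c_\gamma=-\frac14(2\pi)^{1-n}B_{n-1}|\Sigma|$, and the integrated form of (4.2) holds on every bounded smooth domain [FG11]. We conclude:

**Corollary 5.5.** *Let $A=-\Delta$ and $a\in\mathbb R$. Under nonperiodicity,*
$$N_+(t;A_a)=\frac{B_n|\Omega|}{(2\pi)^n}t^{n/2}-\frac{B_{n-1}|\Sigma|}{(2\pi)^{n-1}}\Big(\frac14+\frac{\Gamma(\frac n2)}{2\sqrt\pi\,\Gamma(\frac{n+1}2)}\Big)t^{(n-1)/2}+o(t^{(n-1)/2}).$$
*The formula integrated in $t$ holds on every bounded smooth domain. In particular, the remainder in Theorem 4.3 is optimal.*

For $a=0$ these are the two formulas conjectured in [BLPS21].

**Remark 5.6.** Nonperiodicity cannot be omitted from Theorem 5.4(2). Consider the Laplace–Beltrami operator on the unit hemisphere in $S^2$. By stereographic projection it is unitarily equivalent to an operator of our class on the disc.

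The Dirichlet eigenvalues are $l(l+1)$, with multiplicity $l$. So $N(t;A_\gamma)$ equals $t/2-\frac12\sqrt t$ in the mean. Since $\kappa_A=2/\pi$, Theorem 5.4(1) forces the second coefficient of any two-term formula for $N_+(t;A_0)$ to be $-\frac12-\frac2\pi<-1$.

On the other hand, $A_0$ is the smallest nonnegative selfadjoint extension [K47], so it lies below the Neumann realization. In the angular mode $k\in\mathbb Z$ its kernel is one-dimensional. Its $j$-th positive eigenvalue in that mode is therefore at most $(|k|+2j)(|k|+2j+1)$. At $t=l(l+1)$ this gives
$$N_+(t;A_0)\ge l(l-1)/2-O(1)\ge t/2-\sqrt t-O(1).$$
Hence $N_+(t;A_0)$ has no two-term expansion.
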